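\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathcal K}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\Ga{\Gamma}
\newcommand\eps{\varepsilon}
\newcommand\rtr{\rtimes_{red}}
\newcommand\sta{\mathcal{PA}_*}
\newcommand\Ktop{K^{top}_*}
\newcommand\EG{\underline{E}\Gamma}
\newcommand\Kr{\widetilde K_*}
\newcommand\Ind{\operatorname{I}}
\newcommand\cone{\operatorname{cone}}
\newcommand\Id{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Persistence approximation property and finite domination]{Persistence approximation property and finite domination in equivariant $K$-homology}
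\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the countable groups that satisfy the Baum--Connes conjecture with coefficients, we characterize those whose reduced crossed products all have the persistence approximation property. Oyono-Oyono and Yu proved that a cocompact universal example for proper actions is sufficient. We replace this hypothesis by a strictly weaker finiteness condition, which is necessary as well as sufficient. The property holds for some groups that are not finitely presented or not of type $FP_\infty$, and it fails for Thompson's group $F$. For reduced group $C^*$-algebras, no finiteness condition is needed.
\end{abstract}
\maketitle

\begin{flushleft}{\it Keywords: Baum--Connes Conjecture, Quantitative $K$-theory, Finiteness Properties of Groups, Bestvina--Brady Groups}

\medskip

{\it 2020 Mathematics Subject Classification: 19K35, 46L80, 20J05}
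\end{flushleft}

\tableofcontents

\section{Introduction}

Quantitative $K$-theory originates in the work of Yu on the Novikov conjecture \cite{y} and was developed for filtered $C^*$-algebras by Oyono-Oyono and Yu \cite{oy2}. It approximates $K_*(B)$ by groups $K_*^{\eps,r}(B)$ built from almost projections and almost unitaries of propagation $r$. For small $\eps$, a quantitative class that is zero in $K_*(B)$ is already zero at some finite propagation. The persistence approximation property, introduced in \cite{oy3}, asks for a bound on this propagation that does not depend on the class.

By \cite[Theorem 3.1]{oy3}, this property holds for all reduced crossed products by a finitely generated group that satisfies the Baum--Connes conjecture with coefficients and has a cocompact universal example for proper actions. The theorem has since been carried over to \'etale groupoids \cite[Section 3.6]{da}, to maximal Roe algebras \cite{ww} and to $L^p$ operator algebras \cite{wwzz}. These results give sufficient conditions, and they retain the cocompactness hypothesis or its metric counterpart. We are not aware of an earlier characterization of the property, or of an earlier example where it fails.

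\medskip

Our aim is to find the exact finiteness condition. We call a countable group $\Ga$ \emph{$KK$-finite} if, for some Rips complex $P_d(\Ga)$, the canonical map
$$KK_*^\Ga(C_0(P_d(\Ga)),A)\longrightarrow \Ktop(\Ga,A)$$
has a right inverse that is natural in $A$. Suppose that $\Ga$ satisfies the Baum--Connes conjecture with coefficients. Our main result, theorem \ref{thm-main}, states that \emph{all the algebras $A\rtr\Ga$ have the persistence approximation property if and only if $\Ga$ is $KK$-finite}. In that case the bound on the propagation is independent of $A$, every $\eps$ in $(0,1/4)$ is allowed, and $\eps$ need not be enlarged. Necessity uses only the injectivity of the assembly map, so it is unconditional for groups that coarsely embed into a Hilbert space. Sufficiency still uses the full conjecture, which is a real restriction \cite{hls}, and we do not decide whether it can be dropped.

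The condition can be checked in many cases. It holds for groups of type $FP$, and for groups acting properly and cocompactly on a complex in which the finite \emph{cyclic} subgroups have acyclic fixed sets. The Bestvina--Brady group of a finite flag complex $L$ has the property for all coefficients exactly when the reduced $K$-homology of $L$ is zero. This yields groups with the property that are not finitely presented, or not of type $FP_\infty$. On the other hand, the property fails for some crossed products by the lamplighter group and by Thompson's group $F$, and it fails for $\K(\ell^2(\Ga))$ when $\Ga$ is Stallings' finitely presented group. So it does not follow from the Baum--Connes conjecture with coefficients alone. For $C^*_{red}(\Ga)$ we prove that it does.

\medskip

The use of infinite products of coefficient algebras comes from \cite{oy2,oy3}. Our characterization is modelled on the finiteness criteria of Bieri--Eckmann \cite{be} and Brown \cite{br}, and on the Mittag-Leffler modules of Raynaud--Gruson \cite{rg}. The main difficulty is torsion: we have to deduce from persistence that there are only finitely many conjugacy classes of elements of finite order. We do this with congruences between characters, in the spirit of Kropholler's bound on the finite subgroups of a group of type $FP$ over $\Q$ \cite{kr}. The reduction of equivariant $K$-homology to cyclic subgroups is known \cite{mm,ak}, and we reprove the form we need.

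\medskip

Section \ref{sec-survey} collects the results that we quote. In section \ref{sec-persistence}, we express the persistence approximation property through infinite products and state the main theorem, which is proved in section \ref{sec-domination}. Section \ref{sec-criteria} gives sufficient conditions and necessary conditions for $KK$-finiteness. In section \ref{sec-bb}, we apply them to Bestvina--Brady groups.

\section{Survey on quantitative $K$-theory and equivariant $K$-homology}\label{sec-survey}

\subsection{Quantitative $K$-theory}
We follow the conventions of \cite[Section 2]{oy3}, with the numbering of the arXiv version. Let $B$ be a $C^*$-algebra filtered by $(B_r)_{r>0}$, and let $B^+$ be $B$ if $B$ is unital and its unitization otherwise. An $\eps$-$r$-projection is a self-adjoint $p\in M_n(B_r^+)$ with $\|p^2-p\|<\eps$. An $\eps$-$r$-unitary is an element $u\in M_n(B_r^+)$ with $\|u^*u-1\|<\eps$ and $\|uu^*-1\|<\eps$.

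Let $0<\eps<1/4$. The group $K_0^{\eps,r}(B)$ consists of formal differences of an $\eps$-$r$-projection and an identity matrix, up to stabilization and homotopy of $\eps$-$r$-projections. If $B$ is not unital, the scalar parts are required to have the same rank. The group $K_1^{\eps,r}(B)$ consists of $\eps$-$r$-unitaries, up to stabilization and homotopy of $3\eps$-$2r$-unitaries. There are compatible maps
$$\iota_*^{\eps,r}:K_*^{\eps,r}(B)\to K_*(B),\qquad K_*^{\eps,r}(B)\to K_*^{\eps',r'}(B)\quad(\eps\leq\eps'<1/4,\ r\leq r').$$
We say that $x$ \emph{vanishes at} $(\eps',r')$ if its image under the second map is zero.

Let $\K$ denote the compact operators on $\ell^2(\N)$. For a sequence $\B=(B_i)_{i\in\N}$ of filtered $C^*$-algebras, let $\B^\infty$ be the closure of $\bigcup_{r>0}\prod_i\K\otimes B_{i,r}$ in $\prod_i\K\otimes B_i$. By evaluation and Morita equivalence, a class in $K_*^{\eps,r}(\B^\infty)$ has \emph{components} in the groups $K_*^{\eps,r}(B_i)$. In the same way we get a map
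$$\Phi_\B:K_*(\B^\infty)\longrightarrow\prod_{i\in\N}K_*(B_i).$$

\begin{proposition}[{\cite[Proposition 2.3 and Lemma 2.11]{oy3}}]\label{prop-quoted}
There are constants $\lambda,\alpha>1$ and a function $\eps\mapsto h_\eps\geq1$ such that, for all $B$ and $\B$ as above:
\begin{enumerate}
\item for any $\eps\in(0,1/4)$, every class in $K_*(B)$ lies in the range of some $\iota_*^{\eps,r}$;
\item if $\eps<\frac1{4\lambda}$, every $x\in\ker\iota_*^{\eps,r}$ vanishes at $(\lambda\eps,r')$ for some $r'$;
\item if $\eps<\frac1{4\alpha}$ and $x_i\in K_*^{\eps,r}(B_i)$, there is a class in $K_*^{\alpha\eps,h_\eps r}(\B^\infty)$ whose components are the images of the $x_i$;
\item if $\eps<\frac1{4\alpha}$, a class in $K_*^{\eps,r}(\B^\infty)$ with zero components vanishes at $(\alpha\eps,h_\eps r)$.
\end{enumerate}
\end{proposition}

\subsection{Equivariant $K$-homology}
Throughout, $\Ga$ is a countable group with a proper length function. The crossed product $A\rtr\Ga$ of a $\Ga$-$C^*$-algebra is filtered by the functions supported in the ball of radius $r$. For $d\in\N$, the Rips complex $P_d=P_d(\Ga)$ has as simplices the subsets of $\Ga$ of diameter at most $d$. The union of the $P_d$ is a universal example $\EG$ for proper actions.

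By a \emph{$\Ga$-complex} we mean a simplicial complex with a simplicial action of $\Ga$ with finite stabilizers. We subdivide when necessary, so that the stabilizer of a simplex fixes it pointwise. For such an $X$ and a separable $\Ga$-$C^*$-algebra $A$, set
$$K_*^\Ga(X,A)=\varinjlim_Y KK_*^\Ga(C_0(Y),A),$$
where $Y$ runs over the cocompact invariant subcomplexes. For a pair $Y'\subset Y$ of these, the restriction $C_0(Y)\to C_0(Y')$ has an equivariant completely positive section, given by a regular neighbourhood. We thus have an equivariant homology theory, with relative groups $K_*^\Ga(X,X',A)$, and
$$K_*^\Ga(\Ga/H,A)\cong K_*(A\rtimes H)\quad\text{for $H$ finite}.$$
For trivial $\Ga$ and $A=\C$, we write $K_*(X)$, and $\Kr(X)$ for the reduced group. If $A$ is not separable, we take the inductive limit over its separable invariant subalgebras. Since $K_*(A\rtr\Ga)$ is the corresponding limit, injectivity or bijectivity of the assembly map
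$$\mu_A:\Ktop(\Ga,A)=\varinjlim_dK_*^\Ga(P_d,A)\longrightarrow K_*(A\rtr\Ga)$$
for all separable $A$ implies the same for all $A$.

We write Kasparov products as compositions. For $d\leq m$, let $q_{d,m}:C_0(P_m)\to C_0(P_d)$ be the restriction, and let
$$q_{d,m}^*:K_*^\Ga(P_d,A)\to K_*^\Ga(P_m,A),\qquad\pi_d:K_*^\Ga(P_d,A)\to\Ktop(\Ga,A)$$
be the canonical maps. A \emph{natural transformation} between such functors of $A$ is defined on separable algebras, preserves the degree, and commutes with Kasparov products by elements of either degree.

For a finite subgroup $H$ and a separable $H$-$C^*$-algebra $B$, let $\Ind_H^\Ga B$ be the induced algebra. There is an induction isomorphism
\begin{equation}\label{equ-ind}
K_*^H(X,B)\cong K_*^\Ga(X,\Ind_H^\Ga B),
\end{equation}
natural in $X$ and with respect to $KK^H$-morphisms in $B$. See \cite{o,ce} and \cite[Section 3.2]{oy3}; the induction map is a morphism of homology theories in $X$, and on orbits it is the double coset formula. Since $\EG$ is $H$-contractible, we get
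\begin{equation}\label{equ-ind-top}
\Ktop(\Ga,\Ind_H^\Ga B)\cong KK_*^H(\C,B),
\end{equation}
and $\pi_d$ becomes the map $K_*^H(P_d,B)\to K_*^H(pt,B)$.

For a sequence $\A=(A_i)_{i\in\N}$ of $\Ga$-$C^*$-algebras, set $\Pi\A=\prod_i\K\otimes A_i$.

\begin{lemma}[{cf. \cite[Proposition 3.4]{oy1}}]\label{lem-prod}
If $X$ is a cocompact $\Ga$-complex, then $K_*^\Ga(X,\Pi\A)\to\prod_iK_*^\Ga(X,A_i)$ is bijective.
\end{lemma}
\begin{proof}
For finite $H$ we have $\Pi\A\rtimes H=\prod_i\K\otimes(A_i\rtimes H)$, and $K$-theory commutes with products of stable algebras. This settles the case $X=\Ga/H$. The general case follows from the five lemma, by induction on the skeleta.
\end{proof}

\begin{lemma}\label{lem-comparison}
Let $X$ and $Y$ be $\Ga$-complexes. If a natural transformation $K_*^\Ga(X,\bullet)\to K_*^\Ga(Y,\bullet)$ is bijective on all algebras induced from finite subgroups, then it is bijective on all separable algebras.
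\end{lemma}
\begin{proof}
Both functors are homological. By induction on the skeleta, they commute with countable direct sums, and they invert every $KK^\Ga$-morphism whose restrictions to finite subgroups are invertible. By Meyer and Nest \cite[Section 4]{mn}, every separable $A$ receives such a morphism from an object of the localizing subcategory generated by the algebras induced from finite subgroups. The transformation is bijective on this subcategory, hence on $A$.
\end{proof}

\subsection{Euler classes}
Let $H$ be a finite group, $R(H)=KK_0^H(\C,\C)$ its ring of virtual characters, and $V_H$ the orthogonal complement of the constants in $\ell^2(H)$. The Euler class $e_H=\sum_j(-1)^j\Lambda^jV_H$ satisfies
\begin{equation}\label{equ-euler}
e_H(g)=\det(1-g|V_H)=\begin{cases}|H|&\text{if $g$ generates $H$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is a form of Segal's localization theorem \cite{se}.

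\begin{lemma}\label{lem-euler}
For any $H$-complex $X$, every element of $K_*^H(X,X^H,B)$ is annihilated by a power of $e_H$.
\end{lemma}
\begin{proof}
The class $e_H$ restricts to zero on each proper subgroup $H'$, so it annihilates $K_*^H(H/H',B)=KK_*^{H'}(\C,B)$. Every element is supported on a finite subcomplex, and we conclude by induction on the number of orbits of simplices.
\end{proof}

\section{Persistence approximation property}\label{sec-persistence}

As in \cite{oy3}, we write $\sta(B,\eps,\eps',r,r')$ for the statement that every element of $\ker\iota_*^{\eps,r}\subset K_*^{\eps,r}(B)$ vanishes at $(\eps',r')$. The algebra $B$ has the \emph{persistence approximation property} if for all $\eps\in(0,1/4)$ and $r>0$, this statement holds for some $\eps'\in[\eps,1/4)$ and $r'\geq r$.

\subsection{A criterion in terms of products}
We first use the standard Newton iterations to show that $\eps$ plays no role.

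\begin{lemma}\label{lem-newton}
For $0<\delta\leq\eps<1/4$, there is $k\geq1$ such that, for every filtered $C^*$-algebra $B$ and all $0<r\leq r'$:
\begin{enumerate}
\item for any $x\in K_*^{\eps,r}(B)$, some $y\in K_*^{\delta,kr}(B)$ has the same image in $K_*^{\eps,kr}(B)$;
\item if $y\in K_*^{\delta,r}(B)$ vanishes at $(\eps,r')$, then it vanishes at $(\delta,kr')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $f(p)=3p^2-2p^3$ and $g(u)=u(3-u^*u)/2$. Both maps at most triple the propagation and commute with stabilization. With $s=p-p^2$ and $t=1-u^*u$, we have
$$f(p)-f(p)^2=s^2(3+4s),\qquad 1-g(u)^*g(u)=t^2(3+t)/4.$$
Hence $f$ multiplies the defect $\|s\|<\eps$ by at most $\eps(3+4\eps)<1$, and $g$ multiplies a defect $\|t\|<3/4$ by at most $45/64$. Such a $u$ is invertible, so $u^*u$ and $uu^*$ have the same defect.

On the spectrum of $p$, the function $f$ preserves each side of $1/2$. The function $a\mapsto a(3-a^2)/2$ is positive on the spectrum of $|u|$. The sublevel sets of $|a-a^2|$ on either side of $1/2$, and of $|1-a^2|$ on $(0,\infty)$, are intervals. So on the segments from $p$ to $f(p)$ and from $u$ to $g(u)$, the defect never exceeds its initial value.

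Choose $j$ such that $j$ iterations bring these defects below $\delta$, and put $k=3^j$. For (1), iterate $j$ times on a representative of $x$. For (2), iterate $j$ times on the null-homotopy, and join the representative of $y$ to its iterate by the above segments.
\end{proof}

\begin{proposition}\label{prop-criterion}
For a sequence $\B=(B_i)_{i\in\N}$ of filtered $C^*$-algebras, the following assertions are equivalent:
\begin{enumerate}
\item $\Phi_\B$ is injective;
\item for all $\eps\in(0,1/4)$, all $r>0$ and all $x_i\in\ker\iota_*^{\eps,r}\subset K_*^{\eps,r}(B_i)$, there is $r'$ such that every $x_i$ vanishes at $(\eps,r')$;
\item for some $\eps\in(0,1/4)$, all $r>0$ and all $x_i\in\ker\iota_*^{\eps,r}\subset K_*^{\eps,r}(B_i)$, there is $(\eps',r')$ at which every $x_i$ vanishes.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1), and let $\eps$, $r$ and $(x_i)$ be given. Choose $\delta$ with $\lambda\alpha\delta\leq\eps$. By lemma \ref{lem-newton}(1), we may replace the $x_i$ by classes $y_i\in K_*^{\delta,kr}(B_i)$. By proposition \ref{prop-quoted}(3), the images of the $y_i$ are the components of a class $y\in K_*^{\alpha\delta,h_\delta kr}(\B^\infty)$. Its image in $K_*(\B^\infty)$ lies in $\ker\Phi_\B=0$. So $y$ vanishes at some $(\lambda\alpha\delta,r')$, and every $x_i$ vanishes at $(\eps,r')$. This proves (2), which clearly implies (3).

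Assume (3) and let $z\in\ker\Phi_\B$. Choose $\delta\leq\eps$ with $\delta<\frac1{4\alpha}$, and represent $z$ by some $x\in K_*^{\delta,r}(\B^\infty)$. The components of $x$ all vanish at one $(\eps',r')$. By lemma \ref{lem-newton}(2), they all vanish at one $(\delta,r'')$. Proposition \ref{prop-quoted}(4) then gives $z=0$.
\end{proof}

\begin{corollary}\label{cor-criterion}
A filtered $C^*$-algebra $B$ has the persistence approximation property if and only if $\Phi_\B$ is injective for the constant sequence $\B=(B)_{i\in\N}$. In this case one can take $\eps'=\eps$. If the property fails, then it fails for every $\eps\in(0,1/4)$.
\end{corollary}
\begin{proof}
The property for a single $\eps$ implies assertion (3) above. Conversely, if $\sta(B,\eps,\eps,r,r')$ fails for all $r'$, choose $x_i\in\ker\iota_*^{\eps,r}$ that does not vanish at $(\eps,r+i)$. This contradicts assertion (2).
\end{proof}

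\subsection{Crossed products with given coefficients}
Let $\A=(A_i)_{i\in\N}$ be a sequence of $\Ga$-$C^*$-algebras and let $\B=(A_i\rtr\Ga)_{i\in\N}$. The canonical map $\Pi\A\rtr\Ga\to\prod_i\K\otimes(A_i\rtr\Ga)$ is injective, since the conditional expectations onto the coefficients are faithful. Balls in $\Ga$ are finite, so it identifies $\Pi\A\rtr\Ga$ with $\B^\infty$ as a filtered algebra. Writing $\Phi_\A$ for $\Phi_\B$, we have a commutative diagram
\begin{equation}\label{equ-square}
\begin{CD}
\Ktop(\Ga,\Pi\A)@>\Phi_\A^{top}>>\prod_i\Ktop(\Ga,A_i)\\
@V\mu_{\Pi\A}VV @VV\prod_i\mu_{A_i}V\\
K_*(\Pi\A\rtr\Ga)@>\Phi_\A>>\prod_iK_*(A_i\rtr\Ga).
\end{CD}
\end{equation}
By lemma \ref{lem-prod}, the top row is the canonical map
\begin{equation}\label{equ-interchange}
\varinjlim_d\prod_iK_*^\Ga(P_d,A_i)\longrightarrow\prod_i\varinjlim_dK_*^\Ga(P_d,A_i).
\end{equation}

\begin{definition}
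A $\Ga$-$C^*$-algebra $A$ has \emph{stable kernels} if for every $d$, there is $d'\geq d$ such that $\ker\pi_d=\ker q_{d,d'}^*$ in $K_*^\Ga(P_d,A)$.
\end{definition}

\begin{lemma}\label{lem-stable}
The algebra $A$ has stable kernels if and only if $\Phi_\A^{top}$ is injective for the constant sequence $\A=(A)_{i\in\N}$.
\end{lemma}
\begin{proof}
The map (\ref{equ-interchange}) is injective exactly when, for each $d$, every sequence in $\ker\pi_d$ is annihilated by a single $q_{d,d'}^*$. This holds if $A$ has stable kernels. Otherwise, for some $d$, we can choose $z_i\in\ker\pi_d$ with $q_{d,d+i}^*(z_i)\neq0$.
\end{proof}

\begin{theorem}\label{thm-single}
Let $\Ga$ be a countable group and $A$ a $\Ga$-$C^*$-algebra. Let $\mu$ be the assembly map with coefficients in $\ell^\infty(\N,\K\otimes A)$.
\begin{enumerate}
\item If $\mu$ is injective and $A\rtr\Ga$ has the persistence approximation property, then $A$ has stable kernels.
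\item If $\mu$ is bijective and $A$ has stable kernels, then $A\rtr\Ga$ has the persistence approximation property.
\end{enumerate}
\end{theorem}
\begin{proof}
Consider diagram (\ref{equ-square}) for the constant sequence. In case (1), $\Phi_\A\circ\mu$ is injective by corollary \ref{cor-criterion}, so $\Phi_\A^{top}$ is injective and lemma \ref{lem-stable} applies. In case (2), $\mu_A$ is bijective because $\K\otimes A$ is an equivariant retract of $\ell^\infty(\N,\K\otimes A)$. So $\Phi_\A$ is injective along with $\Phi_\A^{top}$, and corollary \ref{cor-criterion} applies.
\end{proof}

\begin{corollary}\label{cor-group-algebra}
Let $\Ga$ be a countable group that satisfies the Baum--Connes conjecture with coefficients. If $K_*(A\rtimes H)$ is finitely generated for every finite subgroup $H$, then $A\rtr\Ga$ has the persistence approximation property. In particular, $C^*_{red}(\Ga)$ has this property.
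\end{corollary}
\begin{proof}
By induction on the skeleta, $K_*^\Ga(P_d,A)$ is a finitely generated abelian group. So the increasing sequence of subgroups $\ker q_{d,d'}^*$ is stationary.
\end{proof}

\subsection{Crossed products with arbitrary coefficients}

\begin{definition}
The group $\Ga$ is \emph{$KK$-finite} if for some $d$, there is a natural transformation $\sigma:\Ktop(\Ga,\bullet)\to K_*^\Ga(P_d,\bullet)$ with $\pi_d\circ\sigma=\Id$.
\end{definition}

Suppose that $X$ is proper and cocompact, and that $KK_*^\Ga(C_0(X),A)\to\Ktop(\Ga,A)$ is bijective for all separable $A$. Then $\Ga$ is $KK$-finite, because $X$ maps equivariantly to some $P_d$. In particular, a group with a cocompact universal example is $KK$-finite, and the next theorem contains \cite[Theorem 3.1]{oy3}. Its statement involves the separable commutative $\Ga$-$C^*$-algebra
$$T_\Ga=\bigoplus_{0\leq d<m}C_0(P_m\setminus P_d).$$

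\begin{theorem}\label{thm-main}
Let $\Ga$ be a countable group that satisfies the Baum--Connes conjecture with coefficients. The following assertions are equivalent:
\begin{enumerate}
\item $\Ga$ is $KK$-finite;
\item for every sequence $(A_i)_{i\in\N}$ of $\Ga$-$C^*$-algebras, the map
$$K_*\Big(\Big(\prod_i\K\otimes A_i\Big)\rtr\Ga\Big)\longrightarrow\prod_iK_*(A_i\rtr\Ga)$$
is bijective;
\item for all $\eps\in(0,1/4)$ and $r>0$, there is $r'\geq r$ such that $\sta(A\rtr\Ga,\eps,\eps,r,r')$ holds for every $\Ga$-$C^*$-algebra $A$;
\item $A\rtr\Ga$ has the persistence approximation property for every $\Ga$-$C^*$-algebra $A$;
\item $T_\Ga\rtr\Ga$ has the persistence approximation property.
\end{enumerate}
The implication from (5) to (1) requires only that the assembly map be injective for all coefficients.
\end{theorem}

Injectivity holds whenever $\Ga$ coarsely embeds into a Hilbert space \cite[Theorem 6.1]{sty}. The proof of the theorem is given in the next section. We first note a consequence: persistence, which concerns only the kernels of the maps $\iota_*^{\eps,r}$, also forces them to be onto at a fixed propagation.

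\begin{corollary}
Let $\Ga$ be as in theorem \ref{thm-main}, and assume that the equivalent assertions hold. For every $\eps\in(0,1/4)$ there are $r_0\leq r_1$ such that, for every $A$, the map $\iota_*^{\eps,r_1}$ identifies the range of
$$K_*^{\eps,r_0}(A\rtr\Ga)\longrightarrow K_*^{\eps,r_1}(A\rtr\Ga)$$
with $K_*(A\rtr\Ga)$.
\end{corollary}
\begin{proof}
Suppose that there are classes $y_i\in K_*(A_i\rtr\Ga)$ outside the range of $\iota_*^{\eps,i+1}$. By (2), they are the components of one class, which lies in the range of some $\iota_*^{\eps,r}$. This is absurd for $i\geq r$. So some $\iota_*^{\eps,r_0}$ is onto for every $A$, and (3) provides $r_1$.
\end{proof}

\section{Finite domination in equivariant $K$-homology}\label{sec-domination}

The following theorem involves no assumption on the assembly map.

\begin{theorem}\label{thm-top}
For a countable group $\Ga$, the following assertions are equivalent:
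\begin{enumerate}
\item $\Ga$ is $KK$-finite;
\item $\Phi_\A^{top}$ is bijective for every sequence $\A$ of $\Ga$-$C^*$-algebras;
\item $T_\Ga$ has stable kernels.
\end{enumerate}
\end{theorem}

The main point is that (3) implies (1). In the next two subsections, we assume that $T_\Ga$ has stable kernels. For each $d$ we fix $d^+\geq d$ such that $\ker\pi_d=\ker q_{d,d^+}^*$ in $K_*^\Ga(P_d,T_\Ga)$.

\subsection{Partial sections}

\begin{lemma}\label{lem-partial}
For every $d$, there is a natural transformation
$$\sigma_d:\Ktop(\Ga,\bullet)\to K_*^\Ga(P_{d^+},\bullet)$$
such that $\sigma_d\circ\pi_d=q_{d,d^+}^*$.
\end{lemma}
\begin{proof}
For $m>d^+$, let $\partial\in KK_1^\Ga(C_0(P_d),C_0(P_m\setminus P_d))$ be the class of the semi-split extension
$$0\longrightarrow C_0(P_m\setminus P_d)\longrightarrow C_0(P_m)\stackrel{q_{d,m}}{\longrightarrow}C_0(P_d)\longrightarrow0.$$
Since $\partial\circ q_{d,m}=0$, we have $\pi_d(\partial)=0$. The algebra $C_0(P_m\setminus P_d)$ is a direct summand of $T_\Ga$, so $\partial\circ q_{d,d^+}=0$. By the long exact sequence in the second variable, there is $t\in KK_0^\Ga(C_0(P_{d^+}),C_0(P_m))$ with
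\begin{equation}\label{equ-factor}
q_{d,d^+}=q_{d,m}\circ t.
\end{equation}

Let $Z$ be a separable $\Ga$-$C^*$-algebra, and consider the inverse system $G_m=KK_0^\Ga(Z,C_0(P_m))$. By (\ref{equ-factor}), the image of $G_m$ in $G_d$ is the same subgroup $G'_d$ for all $m\geq d^+$. This holds for every $d$, so the maps $G'_{d+1}\to G'_d$ are onto. Hence every element of $G'_d$ lifts to $\varprojlim_mG_m$.

Now fix $d$ and take $Z=C_0(P_{d^+})$. The element $q_{d,d^+}$ lies in $G'_d$. We obtain classes $s_m\in KK_0^\Ga(C_0(P_{d^+}),C_0(P_m))$, for $m\geq d$, with
$$s_d=q_{d,d^+},\qquad q_{m,m+1}\circ s_{m+1}=s_m.$$
The formula $\sigma_d(\pi_m(z))=z\circ s_m$ then defines the required transformation.
\end{proof}

We set $\theta_d=\pi_{d^+}\circ\sigma_d$. This is a natural endomorphism of $\Ktop(\Ga,\bullet)$. It is the identity on the range of $\pi_d$, and it takes its values in the range of $\pi_{d^+}$. We shall show that $\theta_d$ is invertible for large $d$.

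\subsection{Characters and torsion}
Let $H$ be a finite subgroup of $\Ga$. Through (\ref{equ-ind-top}), $\theta_d$ gives a natural endomorphism of the functor $KK_*^H(\C,\bullet)$. By the Yoneda lemma, it is the multiplication by the virtual character
$$\chi_{d,H}=\theta_d(1)\in R(H).$$

\begin{lemma}\label{lem-character}
Let $g$ be an element of $H$.
\begin{enumerate}
\item If $g$ fixes a point of $P_d$, then $\chi_{d,H}(g)=1$.
\item If $g$ generates $H$ and fixes no point of $P_{d^+}$, then $\chi_{d,H}(g)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $H'=\langle g\rangle$. A fixed point splits the map $K_*^{H'}(P_d,\C)\to K_*^{H'}(pt,\C)$. So $\pi_d$ is onto, and $\theta_d$ is the identity, for the coefficient algebra
$$\Ind_{H'}^\Ga\C\cong\Ind_H^\Ga C(H/H').$$
Therefore $\chi_{d,H}$ acts as the identity on the $R(H)$-module $KK_0^H(\C,C(H/H'))\cong R(H')$. This means that its restriction to $H'$ is $1$.

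(2) The class $\chi_{d,H}$ lies in the range of the $R(H)$-linear map $K_0^H(P_{d^+},\C)\to R(H)$. Since $H$ has no fixed point in $P_{d^+}$, lemma \ref{lem-euler} gives $e_H^k\chi_{d,H}=0$ for some $k$. But $e_H(g)\neq0$ by (\ref{equ-euler}).
\end{proof}

\begin{lemma}\label{lem-torsion}
There is $d$ such that every element of finite order of $\Ga$ fixes a point of $P_d$.
\end{lemma}
\begin{proof}
Set $d_0=0$ and $d_{k+1}=d_k^+$. We claim that an element whose order has exactly $k$ distinct prime divisors fixes a point of $P_{d_k}$. This is clear for $k=0$.

Assume the claim for $k$. Let $g$ have an order with $k+1$ prime divisors, let $p$ be one of them, and put $H=\langle g\rangle$. Write $g=uv$ in $H$, where the order of $u$ is a power of $p$ and the order of $v$ is prime to $p$. Then $v$ fixes a point of $P_{d_k}$, so $\chi_{d_k,H}(v)=1$ by lemma \ref{lem-character}(1).

Let $\mathfrak p$ be a prime ideal of $\Z[e^{2\pi i/|H|}]$ above $p$. For every one-dimensional character $\psi$ of $H$, the number $\psi(u)$ is a root of unity of $p$-power order. Hence $\psi(u)\equiv1$ and $\psi(g)\equiv\psi(v)$ modulo $\mathfrak p$. These characters generate the group $R(H)$, so
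$$\chi_{d_k,H}(g)\equiv\chi_{d_k,H}(v)=1\pmod{\mathfrak p}.$$
Thus $\chi_{d_k,H}(g)\neq0$, and $g$ fixes a point of $P_{d_{k+1}}$ by lemma \ref{lem-character}(2). The claim is proved.

In particular, an element of prime order preserves a simplex of $P_{d_1}$. It acts freely on the vertices of this simplex, so its order is at most $\dim P_{d_1}+1$. Hence only finitely many primes, say $N$ of them, divide the order of an element of $\Ga$. We can take $d=d_N$.
\end{proof}

\subsection{Proof of theorems \ref{thm-top} and \ref{thm-main}}

\begin{proof}[Proof of theorem \ref{thm-top}]
Assume (3), and choose $d$ as in lemma \ref{lem-torsion}. By lemma \ref{lem-character}(1), $\chi_{d,H}=1$ for every finite subgroup $H$. So $\theta_d$ is the identity on all algebras induced from finite subgroups, and it is invertible by lemma \ref{lem-comparison}. Then $\sigma_d\circ\theta_d^{-1}$ is a natural right inverse of $\pi_{d^+}$, which proves (1).

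Assume (1), and let $\sigma$ be a natural right inverse of $\pi_n$. Fix $d$, and let $w\in K_0^\Ga(P_d,C_0(P_d))$ be the class of the identity. The elements $w$ and $\sigma\pi_d(w)$ have the same image in $\Ktop(\Ga,C_0(P_d))$. So there is $d'\geq\max(d,n)$ with
$$q_{d,d'}^*(w)=q_{n,d'}^*\sigma\pi_d(w).$$
For separable $A$, every $z\in K_*^\Ga(P_d,A)$ equals $z\circ w$, and naturality gives $q_{d,d'}^*(z)=q_{n,d'}^*\sigma\pi_d(z)$. Hence $\ker\pi_d=\ker q_{d,d'}^*$, with $d'$ independent of $A$. Moreover $\pi_n$ is onto. Both facts pass to non-separable algebras by inductive limits. The first makes the map (\ref{equ-interchange}) injective, and the second makes it surjective. This proves (2).

Finally, (2) implies (3) by lemma \ref{lem-stable}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
The vertical maps in (\ref{equ-square}) are bijective, so (1) implies (2) by theorem \ref{thm-top}.

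If (3) fails for some $\eps$ and $r$, there are algebras $A_i$ and classes $x_i\in\ker\iota_*^{\eps,r}\subset K_*^{\eps,r}(A_i\rtr\Ga)$ such that $x_i$ does not vanish at $(\eps,r+i)$. By proposition \ref{prop-criterion}, $\Phi_\A$ is then not injective. So (2) implies (3).

Clearly (3) implies (4), and (4) implies (5). If (5) holds and the assembly map is injective for all coefficients, then $T_\Ga$ has stable kernels by theorem \ref{thm-single}(1). Hence $\Ga$ is $KK$-finite by theorem \ref{thm-top}.
\end{proof}

\section{Criteria for $KK$-finiteness}\label{sec-criteria}

\subsection{Sufficient conditions}

\begin{proposition}\label{prop-cyclic}
Let $X$ be a cocompact $\Ga$-complex. Assume that for every finite cyclic subgroup $H$ of $\Ga$, including the trivial one,
\begin{itemize}
\item $X^H$ is not empty;
\item $\Kr(X^H)\otimes\Z[1/|H|]=0$.
\end{itemize}
Then $\Ga$ is $KK$-finite. In particular, this is the case if all these fixed sets are acyclic.
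\end{proposition}
\begin{proof}
It suffices to show that $K_*^\Ga(X,A)\to\Ktop(\Ga,A)$ is bijective for separable $A$. By lemma \ref{lem-comparison} and (\ref{equ-ind}), this amounts to the vanishing of
$$M_H(B)=K_*^H(\cone X,X,B)$$
for every finite subgroup $H$ and every separable $H$-$C^*$-algebra $B$. We argue by induction on $|H|$.

By the induction hypothesis and (\ref{equ-ind}), the homological functor $M_H$ vanishes on algebras induced from proper subgroups of $H$. The unit sphere $S$ of $V_H$ has no $H$-fixed point. So $C(S)\otimes B$ is obtained from such algebras by finitely many semi-split extensions, and $M_H(C(S)\otimes B)=0$. If $D$ is the closed unit ball of $V_H$, it follows that
$$M_H(C_0(V_H)\otimes B)\longrightarrow M_H(C(D)\otimes B)\cong M_H(B)$$
is bijective. Under equivariant Bott periodicity, this map is the multiplication by $e_H$ on $M_H(B)$. If $H$ is not cyclic, then $e_H=0$ and we are done.

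Suppose that $H$ is cyclic of order $n$, and set $M'=K_*^H(\cone X^H,X^H,B)$. By lemma \ref{lem-euler},
$$M_H(B)=M_H(B)[e_H^{-1}]\cong M'[e_H^{-1}].$$
Since $H$ acts trivially on $X^H$, the Green--Julg isomorphism identifies $M'$, up to a shift of degree, with the reduced $K$-homology of $X^H$ with coefficients in $B\rtimes H$. The K\"unneth theorem \cite[Theorem 23.1.2]{bl}, applied to finite subcomplexes, exhibits $M'$ as an extension of $\operatorname{Tor}(\Kr(X^H),K_*(B\rtimes H))$ by $\Kr(X^H)\otimes K_*(B\rtimes H)$. Hence $M'[1/n]=0$. By (\ref{equ-euler}) we have $e_H^2=ne_H$, so inverting $e_H$ inverts $n$. Therefore $M_H(B)=0$.
\end{proof}

Consider the category of orbits $\Ga/H$ with $H$ finite. The group $\Ga$ is of \emph{Bredon type $FP$} if the constant contravariant module $\Z$ over this category has a finite resolution by finitely generated projective modules. For torsion-free groups, this is the usual type $FP$.

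\begin{proposition}\label{prop-fp}
A countable group of Bredon type $FP$ is $KK$-finite.
\end{proposition}
\begin{proof}
The skeleta of $\EG$ give a spectral sequence, natural in $A$, that converges to $\Ktop(\Ga,A)$. Its second page is $E^2_{p,q}=\operatorname{Tor}_p(\Z,K_q^\Ga(\bullet,A))$, computed over the orbit category. If the resolution has length $n$, this page is zero outside $0\leq p\leq n$, for every $A$. Since the resolution is finitely generated, $\operatorname{Tor}_p(\Z,\bullet)$ commutes with products.

By lemma \ref{lem-prod} for orbits, the spectral sequence for $\Pi\A$ is thus, from the second page on, the product of those for the $A_i$. All of them degenerate at the page $n+2$, and the filtrations of their abutments have at most $n+1$ steps. Hence $\Phi_\A^{top}$ is bijective, and theorem \ref{thm-top} applies.
\end{proof}

\subsection{Necessary conditions}
Take $H$ trivial and $B=\C$ in (\ref{equ-ind}). We see that $C_0(\Ga)$ has stable kernels if and only if
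\begin{equation}\label{equ-ess}
\text{for every $d$, there is $d'\geq d$ such that $\Kr(P_d)\to\Kr(P_{d'})$ is zero.}
\end{equation}

\begin{proposition}\label{prop-necessary}
If $\Ga$ is $KK$-finite, then:
\begin{enumerate}
\item $\Ga$ satisfies (\ref{equ-ess}) and is of type $FP_\infty$ over $\Q$; in particular it is finitely generated;
\item $\Ga$ has finitely many conjugacy classes of elements of finite order;
\item the ranks of the free abelian subgroups of $\Ga$ are bounded.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By theorem \ref{thm-top} and lemma \ref{lem-stable}, $C_0(\Ga)$ has stable kernels. By the Chern character, the maps in (\ref{equ-ess}) are also zero in reduced rational homology. This is Brown's criterion for type $FP_\infty$ over $\Q$ \cite[Theorem 2.2]{br}.

(2) By lemma \ref{lem-torsion}, every element of finite order has a conjugate that preserves a simplex of $P_d$ containing the identity. This conjugate has length at most $d$.

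(3) Choose $d$ such that $\pi_d$ is onto for all coefficients. Let $\Lambda\cong\Z^k$ be a subgroup with basis $u_1,\dots,u_k$, and let $A=C_0(\Ga/\Lambda)=\Ind_\Lambda^\Ga\C$. By the induction theorem \cite[Theorem 2.2]{ce} and the Baum--Connes conjecture for $\Z^k$, we have
$$\Ktop(\Ga,A)\cong\Ktop(\Lambda,\C)\cong K_*(C^*(\Lambda)),$$
compatibly with the action of $KK_*^\Lambda(\C,\C)$. The last group is the exterior algebra on the classes $[u_j]$.

Let $u_j$ act on the Hilbert module $C(S^1)$ by the coordinate function $z$, and let the other generators act trivially. This defines a class in $KK_0^\Lambda(\C,C(S^1))$, whose descent is the homomorphism that sends $u_j$ to $u_j\otimes z$ and $u_l$ to $u_l\otimes1$ for $l\neq j$. Its product with the fundamental class of $S^1$ is an element of $KK_1^\Lambda(\C,\C)$ that acts on the exterior algebra, up to sign, as the contraction $\partial/\partial[u_j]$. By induction from $\Lambda$ to $\Ga$, we obtain $b_1,\dots,b_k\in KK_1^\Ga(A,A)$ whose product acts non-trivially on $\Ktop(\Ga,A)$.

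A finite subgroup $H$ acts freely on $\Ga/\Lambda$, so $K_*(A\rtimes H)$ is concentrated in even degree. The odd elements $b_j$ therefore act by zero on these groups, hence on the relative groups of consecutive skeleta of $P_d$. So each $b_j$ lowers the skeletal filtration of $K_*^\Ga(P_d,A)$ by one, and a product of $\dim P_d+1$ of them acts by zero. Since $\pi_d$ is onto, we conclude that $k\leq\dim P_d$.
\end{proof}

\begin{example}
The lamplighter group $(\Z/2\Z)\wr\Z$ has infinitely many conjugacy classes of involutions. The group $\Z\wr\Z$ and Thompson's group $F$ contain free abelian groups of every rank. The first two groups are amenable and the third is a-T-menable \cite{fa}, so all three satisfy the Baum--Connes conjecture with coefficients \cite{hk}. For each of them, $T_\Ga\rtr\Ga$ fails the persistence approximation property, whereas $C^*_{red}(\Ga)$ has it by corollary \ref{cor-group-algebra}. Since $F$ is torsion-free and of type $F_\infty$ \cite{bg}, a universal example with cocompact skeleta does not suffice for the property.
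\end{example}

\section{Applications to Bestvina--Brady groups}\label{sec-bb}

Let $L$ be a non-empty finite flag complex and let $G_L$ be its right-angled Artin group. The Bestvina--Brady group $\Ga_L$ is the kernel of the homomorphism $G_L\to\Z$ that sends each standard generator to $1$. We recall some facts from \cite{bb}.

The universal cover $X$ of the Salvetti complex is a CAT(0) cube complex with vertex set $G_L$, and the homomorphism extends to a height function $f:X\to\R$. The group $\Ga_L$ acts freely and cocompactly on each $X_n=f^{-1}([-n,n])$, for $n\in\N$. The ascending and descending links of the vertices are copies of $L$. By the Morse lemma \cite[Corollary 2.6]{bb}, $X_{n+1}$ is obtained from $X_n$, up to homotopy, by coning off copies of $L$. Finally, $\Ga_L$ is finitely presented if and only if $L$ is simply connected, and it is of type $FP_\infty$ if and only if $L$ is acyclic.

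A group acting properly on $X$ is a-T-menable \cite{nr}, so it satisfies the Baum--Connes conjecture with coefficients \cite{hk}.

\begin{theorem}\label{thm-bb}
The following assertions are equivalent:
\begin{enumerate}
\item $\Kr(L)=0$;
\item $A\rtr\Ga_L$ has the persistence approximation property for every $\Ga_L$-$C^*$-algebra $A$;
\item $\K(\ell^2(\Ga_L))=C_0(\Ga_L)\rtr\Ga_L$ has the persistence approximation property.
\end{enumerate}
\end{theorem}
\begin{proof}
If (1) holds, the Morse lemma shows that each inclusion $X_n\subset X_{n+1}$ is an isomorphism in $K$-homology. Hence $\Kr(X_0)\cong\Kr(X)=0$. Proposition \ref{prop-cyclic}, applied to an equivariant triangulation of $X_0$, and theorem \ref{thm-main} give (2). Clearly (2) implies (3).

Assume (3). By theorem \ref{thm-single}(1), the group $\Ga_L$ satisfies (\ref{equ-ess}). Choose an equivariant map $X_0\to P_d$, then $d'$ as in (\ref{equ-ess}), and then an equivariant map $P_{d'}\to X$. The composite $X_0\to X$ is equivariantly homotopic to the inclusion. By cocompactness, the homotopy and the image of $P_{d'}$ lie in some $X_n$. So $\Kr(X_0)\to\Kr(X_n)$ is zero.

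We now use the sheets of \cite{bb}. Let $v$ be a vertex of height $n+1$. Each simplex of $L$ spans a flat through $v$. For a point $x\in L$ with barycentric coordinates $(x_s)$ and for $t>0$, let $c_t(x)$ be the point with coordinates $(-tx_s)$ in the corresponding flat. Then $f\circ c_t=n+1-t$, so the maps $c_t:L\to X\setminus\{v\}$ are all homotopic.

For small $t$, the map $c_t$ is the inclusion of the descending link into the link of $v$. It has a retraction, obtained by identifying the two directions of each generator. Since $X$ is contractible, the Mayer--Vietoris sequence shows that the inclusion of the link into $X\setminus\{v\}$ is an isomorphism in $K$-homology. So every $c_t$ is injective on $\Kr(L)$. But $c_{n+1}$ factors as
$$L\longrightarrow X_0\subset X_n\subset X\setminus\{v\},$$
and is therefore zero on $\Kr(L)$. This proves (1).
\end{proof}

\begin{example}
If $L$ is a $4$-cycle, then $\Ga_L$ is a finitely generated subgroup of a product of two free groups. If $L$ is the octahedral $2$-sphere, then $\Ga_L$ is Stallings' finitely presented group. In both cases, $\K(\ell^2(\Ga_L))$ fails the persistence approximation property.
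\end{example}

\begin{example}
If $L$ is acyclic and not simply connected, then $\Ga_L$ is not finitely presented, and all its reduced crossed products have the persistence approximation property.

Next, by Adams \cite[Theorem 1.7]{ad}, for an odd prime $p$ and a mod $p$ Moore space $Y$ of sufficiently high dimension, there is a map $\Sigma^{2p-2}Y\to Y$ that is an isomorphism in complex $K$-theory. Its mapping cone is homotopy equivalent to a finite flag complex $L$, which is simply connected, is not acyclic, and satisfies $\Kr(L)=0$. Then $\Ga_L$ is finitely presented and not of type $FP_\infty$, and again all its reduced crossed products have the property.

Neither group has a cocompact universal example, since a torsion-free group with such an example is finitely presented and of type $FP_\infty$.
\end{example}

\begin{example}
The following group is due to Leary and Nucinkis \cite{ln}. The alternating group $A_5$ acts without global fixed point on the $2$-skeleton of the Poincar\'e homology sphere. This complex is acyclic, and the fixed set of each non-trivial cyclic subgroup is a point or an arc. Let $L$ be its barycentric subdivision and let $\Ga=\Ga_L\rtimes A_5$. The group $\Ga$ acts properly on $X$, preserves $f$, and acts cocompactly on $X_0$.

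A finite cyclic subgroup $H$ of $\Ga$ fixes a point of $X$, hence the top vertex of the smallest cube containing that point. So $H$ is conjugate in $G_L\rtimes A_5$ to a cyclic subgroup $H'$ of $A_5$. The set $X^H$ is then a convex subcomplex whose ascending and descending links are copies of the acyclic complex $L^{H'}$. By the Morse lemma, $X_0^H$ is acyclic. By proposition \ref{prop-cyclic} and theorem \ref{thm-main}, all reduced crossed products by $\Ga$ have the persistence approximation property.

However, the stabilizer of a vertex is a copy of $A_5$ that fixes only this vertex, so stabilizers of vertices of different heights are not conjugate in $\Ga$. Thus $\Ga$ has infinitely many conjugacy classes of finite subgroups, and it has no cocompact universal example. In particular, proposition \ref{prop-necessary}(2) does not extend from elements to subgroups.
\end{example}

\end{document}
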